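# Monotone Distribution of Welfare that Dominates Random Priority

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider agents who divide indivisible items and may compensate each other with money, such as students who assign the bedrooms of a shared apartment. Moulin's Shapley value solution is population monotone and resource monotone, but may leave an agent worse off than under Random Priority. The solution of Babaioff and Feige dominates Random Priority, but violates both monotonicity properties. We show that there is no need to choose. For all gross substitutes valuations, we construct a rule that maximizes welfare, is population and resource monotone, and dominates Random Priority. It follows that the rule lies in the welfare-sharing core and is strongly decomposable. Domination can be achieved for each order of the agents separately, and more generally with respect to deferred acceptance with arbitrary priorities. For room assignment it can also be achieved with respect to the Eating mechanism. The rule is defined by the least fixed point of an auction in which every agent bids while looking one round ahead.

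## 1 Introduction

### 1.1 Background

Three students need to assign three rooms. Their values, in units of money, are as follows.

| Example 1 | Room A | Room B | Room C |
|---|---|---|---|
| **Student 1** | 10 | 9 | 0 |
| **Student 2** | 10 | 0 | 1 |
| **Student 3** | 0 | 10 | 1 |

Without money, they might use *Random Priority* (RP): they draw a random order and choose rooms in that order. RP has two solidarity properties. No student gains when another student joins (*population monotonicity*), and no student loses when a room is added (*resource monotonicity*). However, RP need not maximize welfare. With transfers, the students can choose the best assignment and share the gain. We would like them to do so without giving up any of their RP utility, and without losing the two solidarity properties.

Moulin [15] proposed sharing welfare according to the Shapley value, under which each student receives her expected marginal contribution to the maximum welfare. This rule has both monotonicity properties. But in Example 1 it gives Student 3 a utility of $22/3$, whereas RP gives her $17/2$. She has a reason to refuse the change.

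Babaioff and Feige [2] made domination of a reference mechanism, such as RP, a requirement. They also required that no group of agents gets more than it could get with all the rooms to itself (the *anticore*), and that independent parts of an instance are solved independently (*decomposability*). Their *lex-max-WS* solution meets these requirements. As they show, it is neither population monotone nor resource monotone, whether the reference is RP or the Eating mechanism of Bogomolnaia and Moulin [5].

To see the difficulty, fix the order $1,2,3$ in Example 1.

- If Student 3 is absent, the other two obtain $(10,1)$ by choosing in order, while the maximum welfare is $19$. By population monotonicity Student 1 cannot get more than $10$, so the utilities must be $(10,9)$.
- If Student 3 is present, choosing in order gives $(10,1,10)$, which already maximizes welfare. These must be the utilities.

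So the share of Student 2 has to depend on a student who comes after her, which rules out marginal contributions. Dividing the surplus over RP by an egalitarian formula does not work either. The arrival of an agent can increase that surplus, and part of the increase may reach an agent whom the arrival did not harm. Letting the agents trade at competitive prices after they choose, as in [18], also violates population monotonicity, because the owner of a room gains when buyers arrive.

Nevertheless, all of these requirements are compatible.

### 1.2 The model

There is a set $N$ of $n$ agents and a set $M$ of $m$ items. Agent $i$ has a monotone valuation $v_i:2^M\to\mathbb R_{\ge0}$ with $v_i(\emptyset)=0$. We assume that valuations are *gross substitutes* [12]. By [8], this is equivalent to the following exchange property. For all bundles $X,Y$ and every $a\in X\setminus Y$, there is a set $Z\subseteq Y\setminus X$ with $|Z|\le1$ such that

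$$v_i(X)+v_i(Y)\le v_i\big((X\setminus\{a\})\cup Z\big)+v_i\big((Y\setminus Z)\cup\{a\}\big).\tag{1}$$

The class includes additive valuations and valuations that sum the best $k$ items of a bundle. The *Shared-Rental problem* is the unit-demand case, $v_i(X)=\max_{a\in X}v_i(a)$.

An *assignment* $\mu$ gives disjoint bundles $\mu(i)$ to the agents. We write $W(N,M)$ for the maximum of $\sum_i v_i(\mu(i))$. Utilities are quasi-linear and, as in [2, 15], the valuations are known. A utility vector $x$ is *efficient* if $\sum_i x_i=W(N,M)$. Every such vector is realized by a welfare maximizing assignment with budget balanced transfers.

For a price vector $p\ge0$, let $p(X)=\sum_{a\in X}p(a)$ and $u_i(p)=\max_X[v_i(X)-p(X)]$. We use the theorem of Kelso and Crawford [12] on the existence of market clearing prices, in the form

$$W(N,M)=\min_{p\ge0}\Big[p(M)+\sum_{i\in N}u_i(p)\Big].\tag{2}$$

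To break ties, every agent has a fixed ranking of the items. Her *demand* $D_i(p)$ is the bundle that attains $u_i(p)$ and, subject to this, minimizes $\sum_{a\in X}2^{\mathrm{rank}_i(a)}$. Deleting an item does not change how the remaining bundles are compared. In the Shared-Rental problem the ranking lists the rooms from most valuable to least valuable.

Throughout, $V$ is a number larger than every $v_i(M)$. An item with price at least $V$ is never demanded. We also write $V$ for the price vector whose entries all equal $V$.

### 1.3 Our contribution

**Theorem (informal).** *For gross substitutes valuations, and in particular for the Shared-Rental problem, there is a rule that maximizes welfare, dominates Random Priority, is population monotone and resource monotone, lies in the anticore, and is strongly decomposable.*

In more detail:

1. We prove the theorem for every system of priorities, in which each item has its own order over the agents (Theorem 2.3). The reference mechanism may thus be serial dictatorship or, more generally, deferred acceptance [9]. Averaging over orders gives the result for RP.
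2. The rule comes from the *look-ahead auction* (Section 3). Each agent receives the utility of shopping at personal prices, which are set by the bids of those who precede her.
3. For the Shared-Rental problem, there is also such a rule that dominates the Eating mechanism (Appendix B).
4. For given priorities, the utilities can be computed to within $\epsilon$ in time polynomial in $n$, $m$ and $V/\epsilon$ (Appendix C).
5. In the Shared-Rental problem the rule is continuous as long as the rankings do not change. No efficient rule that dominates RP is continuous everywhere (Appendix D).

## 2 Monotone rules and the welfare-sharing core

An *instance* consists of agents, items, valuations, rankings, and a linear *priority order* over the agents for each item. Deleting agents or items restricts these data. A *rule* maps every instance to a utility vector.

**Definition 2.1 (monotonicity).** A rule is *population monotone* if deleting an agent never lowers the utility of a remaining agent. It is *resource monotone* if deleting an item never raises the utility of an agent.

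For $O\subseteq M$, let $C_i(O)$ be the demand of agent $i$ when the items of $O$ are free and all other items cost $V$. This is her choice from $O$, and its value is $v_i(O)$.

**Definition 2.2 (stable assignment).** Given an assignment $\mu$, let $O_i$ be the set of items $a$ that are not assigned to an agent who precedes $i$ in the priority order of $a$. The assignment is *stable* if $C_i(O_i)\subseteq\mu(i)$ for every $i$.

Deferred acceptance produces a stable assignment. When all items have the same priority order, so does serial dictatorship, since $O_i$ is then the set of items that remain at the turn of $i$.

Our main result is the following.

**Theorem 2.3.** *For gross substitutes valuations there is a rule $x$ that is efficient, population monotone and resource monotone, and satisfies $x_i\ge v_i(\mu(i))$ for every agent $i$ and every stable assignment $\mu$.*

We define the rule in Section 3 and prove the theorem in Section 4. The other requirements of [2] come for free.

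**Proposition 2.4.** *Let $x$ be efficient and population monotone, and let $S\subseteq N$.*

1. *(Anticore.) $\sum_{i\in S}x_i(N,M)\le W(S,M)$.*
2. *(Strong decomposability.) If $W(N,M)=W(S,M)+W(N\setminus S,M)$, then $x_i(N,M)=x_i(S,M)$ for every $i\in S$.*

**Proof.** We have $x_i(N,M)\le x_i(S,M)$ for $i\in S$, and summing gives the first claim. The same inequalities hold for $N\setminus S$. Under the hypothesis of the second claim, the sum of all these inequalities is an equality, so each of them is tight. ∎

The hypothesis of the second claim holds for every independent component in the sense of [2]. The *welfare-sharing core* of [2] consists of the efficient vectors in the anticore that dominate the reference mechanism.

**Corollary 2.5.** *For gross substitutes valuations there is an anonymous rule that is population monotone, resource monotone and strongly decomposable, and always lies in the welfare-sharing core with respect to RP.*

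**Proof.** Give all items the same priority order, and average the rule of Theorem 2.3 over the $n!$ orders. Efficiency, resource monotonicity and domination are preserved. So is population monotonicity, because a uniformly random order induces a uniformly random order on every subset. Now apply Proposition 2.4. ∎

One may also draw a single order and apply Theorem 2.3 to it. Every agent then weakly prefers the outcome to that of RP even after learning her position.

## 3 The look-ahead auction

### 3.1 Bids

Suppose that an agent now faces prices $p$, and knows that at her next turn she will face prices $r\ge p$. The increase will cost her $u_i(p)-u_i(r)$. We let her raise the current prices by exactly this total amount.

To divide the amount among the items, for $0\le p\le r\le V$ consider the path from $p$ to $r$ given by

$$\gamma_\theta(a)=\min\{r(a),\max\{p(a),\theta\}\},\qquad 0\le\theta\le V.$$

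Her *bid* on item $a$ is the price up to which she demands it along this path:

$$\beta_i(p,r)(a)=\sup\Big(\{p(a)\}\cup\{\theta\in[p(a),r(a)]:a\in D_i(\gamma_\theta)\}\Big).$$

In the Shared-Rental problem, the bid on room $a$ is the number

$$v_i(a)-\max\Big\{0,\ \max_{c\text{ ranked above }a}[v_i(c)-p(c)],\ \max_{c\text{ ranked below }a}[v_i(c)-r(c)]\Big\},\tag{3}$$

truncated to the interval $[p(a),r(a)]$. The student bids her value minus her best alternative. She evaluates better rooms at the current prices, and worse rooms at the prices of her next turn.

Formula (3) and the next lemma are proved in Appendix A.

**Lemma 3.1.** *Let $0\le p\le r\le V$ and $b=\beta_i(p,r)$.*

1. *$p\le b\le r$, and $b(M)-p(M)=u_i(p)-u_i(r)$.*
2. *$\beta_i$ is coordinatewise nondecreasing in $(p,r)$.*
3. *If $p(c)=r(c)=V$, the bids on the other items are the same as when $c$ is deleted.*
4. *If $p$ is $0$ on $O$ and $V$ elsewhere, and $r=V$, then $b(a)=0$ for all $a\in O\setminus C_i(O)$.*

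### 3.2 The auction

Fix a number $L\ge1$ of rounds. A *turn* is a pair $(\ell,i)$ of a round and an agent. For each item, the turns are ordered first by round, and then by the priority order of that item.

A *bid table* $b$ specifies a vector $b_i^\ell\in[0,V]^M$ for every turn. The *price* $p_i^\ell(a)$ is the highest bid on $a$ at a turn that precedes $(\ell,i)$ in the order for $a$, or $0$ if there is no such turn. We also set $p_i^{L+1}=V$. Then $p_i^1\le\dots\le p_i^{L+1}$, and we may define a new table by

$$\Phi(b)_i^\ell=\beta_i(p_i^\ell,p_i^{\ell+1}).$$

Prices are nondecreasing in $b$, so $\Phi$ is monotone by Lemma 3.1(2). By Tarski's theorem [19], $\Phi$ has a least fixed point $b^*$, and

$$\Phi(b)\le b\quad\Longrightarrow\quad b^*\le b.\tag{4}$$

For any table $b$, let $x_i(b)=u_i(p_i^1)$, the utility of agent $i$ at her first round prices. It is nonincreasing in $b$.

**Definition 3.2 (look-ahead rule).** Let $x^L=x(b^*)$. The *look-ahead rule* is $x=\lim_{L\to\infty}x^L$.

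We shall see that the limit exists. The auction only determines the utilities. The items are assigned so as to maximize welfare, and transfers bring each agent to $x_i$.

**Remark 3.3.** The choice of $V$ does not matter. Let $V'>V$. No item is demanded at a price of $V$ or more, so the two versions of $\Phi$ agree on tables bounded by $V$. By (4), they have the same least fixed point. We may therefore use a common $V$ when comparing instances.

We record an accounting identity. Summing Lemma 3.1(1) over the rounds, and using $u_i(V)=0$, we get for every table $b$

$$u_i(p_i^\ell)=\sum_{k=\ell}^L\big[\Phi(b)_i^k(M)-p_i^k(M)\big].\tag{5}$$

Let $T(b)$ be the sum, over the items, of the highest bid on the item. At a fixed point every bid is at least its price, so the bids on an item are nondecreasing, and each is the price at the next turn. The increments on each item telescope, and (5) gives

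$$\sum_i x_i(b)=T(b)\qquad\text{whenever }\Phi(b)=b.\tag{6}$$

Each $x_i$ is nonincreasing in $b$ and $T$ is nondecreasing. Comparing with $b^*$, we see that all fixed points give the same utilities.

### 3.3 An example

Here are fixed points for Example 1, with the order $1,2,3$ and $L=2$. Each entry lists the bids on rooms A, B and C.

| Turn | Without Student 3 | With Student 3 |
|---|---|---|
| Round 1, Student 1 | (1, 0, 0) | (9, 0, 0) |
| Round 1, Student 2 | (9, 0, 0) | (9, 0, 0) |
| Round 1, Student 3 | | (9, 8, 0) |
| Round 2, Student 1 | (10, 8, 0) | (10, 8, 0) |
| Round 2, Student 2 | (10, 8, 1) | (10, 8, 1) |
| Round 2, Student 3 | | (10, 10, 1) |

Without Student 3, room B will still be free at the second turn of Student 1, so she bids only $1$ on room A. The utilities are $(10,9)$. With Student 3, room B will cost $8$, so Student 1 bids $9$. The utilities are $(10,1,10)$. These are the vectors that were forced in Section 1.1.

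**Related notions.** If all alternatives in (3) are evaluated at the current prices, one gets the bid of the auction algorithm of Bertsekas [3]. Our use of Tarski's theorem follows the fixed point approach to stable matchings [1, 7]. The construction grew out of two ideas from matching algorithms. One is the unfolding of Kao, Lam, Sung and Ting [10], which turns maximum weight matching into maximum cardinality matching. The other is to let rejected agents propose again at a higher priority level, as in Király [14] and Kavitha [11]. Our rounds play the role of their levels. The proofs below do not depend on those results.

## 4 Properties of the look-ahead rule

For domination and monotonicity, we exhibit a table with $\Phi(b)\le b$. By (4), every such table satisfies $x^L\ge x(b)$.

### 4.1 Domination

**Proposition 4.1.** *For every stable assignment $\mu$ and every agent $i$, we have $x_i^1\ge v_i(\mu(i))$. Moreover, $x^{L+1}\ge x^L$ for every $L$.*

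**Proof.** Let $L=1$. Set $b_i^1(a)=V$ if $a$ is assigned to $i$ or to an agent who precedes $i$ for $a$, and set $b_i^1(a)=0$ otherwise. Then $p_i^1$ is $0$ on $O_i$ and $V$ elsewhere. The entries of $b_i^1$ that equal $0$ are those in $O_i\setminus\mu(i)$, a subset of $O_i\setminus C_i(O_i)$. By Lemma 3.1(4), these entries are also $0$ in $\Phi(b)$. Thus $\Phi(b)\le b$, and

$$x_i^1\ge u_i(p_i^1)=v_i(O_i)\ge v_i(\mu(i)).$$

For the second claim, take the least fixed point for $L$ rounds and append a round in which all bids equal $V$. The prices in the first $L$ rounds are unchanged, and those in round $L+1$ are at most $V$. By Lemma 3.1(2), the extended table satisfies $\Phi(b)\le b$. Its utility vector is $x^L$. ∎

### 4.2 Population and resource monotonicity

**Proposition 4.2.** *For every $L$, the rule $x^L$ is population monotone and resource monotone.*

**Proof.** Take the least fixed point of an instance, and delete an agent together with her bids. No price increases. By Lemma 3.1(2), the remaining table satisfies $\Phi(b)\le b$ in the smaller instance. It gives each remaining agent at least her original utility, which proves population monotonicity.

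Next take the least fixed point of an instance, add an item $c$, and set all bids on $c$ to $V$. The prices of the old items are unchanged, and the prices of $c$ are at most $V$. By parts 2 and 3 of Lemma 3.1, applying $\Phi$ raises no bid on an old item. It cannot raise a bid on $c$ either, so $\Phi(b)\le b$. Every agent can still buy her old bundle at its old price, which proves resource monotonicity. ∎

### 4.3 Efficiency

The definition of the auction makes no reference to the maximum welfare. We now show that it never distributes more than this amount, and distributes all of it in the limit.

**Proposition 4.3.** *Let $W=W(N,M)$. For every $L$,*

$$\Big(1-\frac1L\Big)W\ \le\ \sum_i x_i^L\ \le\ W.$$

**Proof.** Let $b$ be the least fixed point. We write $\vee$ for the coordinatewise maximum.

For the upper bound, let $s$ attain the minimum in (2). We may assume $s\le V$, since lowering larger prices to $V$ changes no $u_i$. By parts 1 and 2 of Lemma 3.1,

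$$\beta_i(p_i^\ell\vee s,\ p_i^{\ell+1}\vee s)\ \ge\ b_i^\ell\vee s.$$

Applying part 1 to the bid on the left gives

$$(b_i^\ell\vee s)(M)-(p_i^\ell\vee s)(M)\ \le\ u_i(p_i^\ell\vee s)-u_i(p_i^{\ell+1}\vee s).$$

Sum this inequality over all turns. The left side telescopes for each item, and its total is at least $T(b)-s(M)$. The right side telescopes for each agent, and its total is $\sum_i u_i(p_i^1\vee s)\le\sum_i u_i(s)$. By (6),

$$\sum_i x_i^L=T(b)\le s(M)+\sum_i u_i(s)=W.$$

For the lower bound, let $\Delta_\ell=\sum_i[b_i^\ell(M)-p_i^\ell(M)]$ be the total price increase in round $\ell$. These numbers sum to $T(b)\le W$, so some round $\ell$ has $\Delta_\ell\le W/L$. Let $q$ be the vector of highest bids at the end of that round. Then $q(M)=\sum_{k\le\ell}\Delta_k$. Also $q\ge p_i^\ell$ for every $i$, so (5) gives

$$\sum_i u_i(q)\le\sum_i u_i(p_i^\ell)=\sum_{k\ge\ell}\Delta_k.$$

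Substituting $q$ in (2), we obtain

$$W\le q(M)+\sum_i u_i(q)\le T(b)+\Delta_\ell\le\sum_i x_i^L+\frac WL.\qquad∎$$

**Proof of Theorem 2.3.** By Propositions 4.1 and 4.3, the vectors $x^L$ are nondecreasing and bounded, and their limit $x$ is efficient. Domination and both monotonicity properties hold for every $L$. They are weak inequalities, so they pass to the limit. ∎

The proof also gives the rate of convergence:

$$x^L\le x\quad\text{and}\quad\|x-x^L\|_1\le W/L\le nV/L.\tag{7}$$

### 4.4 Comparison with the Shapley value and lex-max-WS

For the Shared-Rental problem, the rules compare as follows. The first two columns are from [2, 15].

| | Shapley value | lex-max-WS | Corollary 2.5 |
|---|---|---|---|
| Efficient | yes | yes | yes |
| In the anticore | yes | yes | yes |
| Strongly decomposable | yes | yes | yes |
| Dominates RP | no | yes | yes |
| Population monotone | yes | no | yes |
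| Resource monotone | yes | no | yes |

Like the Shapley value, our rule averages monotone rules, one for each order of the agents. For the Shapley value these are the vectors of marginal contributions, the standard population monotone schemes [17]. In them, an agent is unaffected by those who follow her. Look-ahead supplies the dependence on later agents that domination requires.

Lex-max-WS retains some advantages. It is as egalitarian as the welfare-sharing core permits, it accepts an arbitrary reference point, and it can be computed in strongly polynomial time from the reference utilities. We do not know whether our rule can be computed in time polynomial in $n$, $m$ and $\log(V/\epsilon)$. Some restriction on the reference mechanism is unavoidable for a monotone rule (Appendix E).

## References

1. H. Adachi. On a characterization of stable matchings. *Economics Letters* 68, 2000.
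2. M. Babaioff and U. Feige. A new approach to fair distribution of welfare. arXiv:1909.11346, 2019.
3. D. Bertsekas. The auction algorithm: a distributed relaxation method for the assignment problem. *Annals of Operations Research* 14, 1988.
4. C. Beviá. Population monotonicity in a general model with indivisible goods. *Economics Letters* 50, 1996.
5. A. Bogomolnaia and H. Moulin. A new solution to the random assignment problem. *Journal of Economic Theory* 100, 2001.
6. L. Ehlers and B. Klaus. Object allocation via deferred-acceptance: strategy-proofness and comparative statics. *Games and Economic Behavior* 97, 2016.
7. T. Fleiner. A fixed-point approach to stable matchings and some applications. *Mathematics of Operations Research* 28, 2003.
8. S. Fujishige and Z. Yang. A note on Kelso and Crawford's gross substitutes condition. *Mathematics of Operations Research* 28, 2003.
9. D. Gale and L. Shapley. College admissions and the stability of marriage. *American Mathematical Monthly* 69, 1962.
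10. M.-Y. Kao, T.-W. Lam, W.-K. Sung and H.-F. Ting. A decomposition theorem for maximum weight bipartite matchings. *SIAM Journal on Computing* 31, 2001.
11. T. Kavitha. A size-popularity tradeoff in the stable marriage problem. *SIAM Journal on Computing* 43, 2014.
12. A. Kelso and V. Crawford. Job matching, coalition formation, and gross substitutes. *Econometrica* 50, 1982.
13. O. Kesten. Why do popular mechanisms lack efficiency in random environments? *Journal of Economic Theory* 144, 2009.
14. Z. Király. Better and simpler approximation algorithms for the stable marriage problem. *Algorithmica* 60, 2011.
15. H. Moulin. An application of the Shapley value to fair division with money. *Econometrica* 60, 1992.
16. R. Paes Leme. Gross substitutability: an algorithmic survey. *Games and Economic Behavior* 106, 2017.
17. Y. Sprumont. Population monotonic allocation schemes for cooperative games with transferable utility. *Games and Economic Behavior* 2, 1990.
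18. S. Sundar, E. Gao, T. Chow and M. Ding. Random serial dictatorship with transfers. arXiv:2312.07999, 2023.
19. A. Tarski. A lattice-theoretical fixpoint theorem and its applications. *Pacific Journal of Mathematics* 5, 1955.

## A Properties of bids

We omit the index of the agent. We first derive a standard property of gross substitutes in a form that respects our tie-breaking.

**Lemma A.1.** *Let $p,q$ be price vectors and let $a$ be an item. Suppose that $q(a)-p(a)\ge0$, and that $q(a)-p(a)\ge q(c)-p(c)$ for every item $c$. If $a\in D(q)$, then $a\in D(p)$.*

**Proof.** Let $X=D(q)$ and $Y=D(p)$, and suppose that $a\in X\setminus Y$. Let $X'$ and $Y'$ be the two bundles on the right side of (1). By (1) and the assumption on the prices,

$$[v(X')-q(X')]+[v(Y')-p(Y')]\ \ge\ [v(X)-q(X)]+[v(Y)-p(Y)].$$

Hence $X'$ attains $u(q)$ and $Y'$ attains $u(p)$. Distinct bundles have distinct tie-breaking weights, so $X'$ is strictly heavier than $X$, and $Y'$ is strictly heavier than $Y$. But the exchange preserves the total weight, a contradiction. ∎

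**Proof of Lemma 3.1.** Let $\Theta_a=\{\theta\in[p(a),r(a)]:a\in D(\gamma_\theta)\}$. When $\theta$ increases within $[p(a),r(a)]$, the price of $a$ rises at least as much as any other price. By Lemma A.1, $\Theta_a$ is an initial segment of this interval, possibly empty. Its length is $b(a)-p(a)$.

1. Clearly $p\le b\le r$. Each of the finitely many functions $\theta\mapsto v(X)-\gamma_\theta(X)$ is continuous and piecewise linear. Hence so is $u(\gamma_\theta)$, and $D(\gamma_\theta)$ is locally constant outside a finite set. Outside a finite set, the derivative of $u(\gamma_\theta)$ is therefore $-|\{a:\theta\in\Theta_a\}|$. Integrating from $\gamma_0=p$ to $\gamma_V=r$ gives $u(p)-u(r)=b(M)-p(M)$.

2. Let $p'\ge p$ and $r'\ge r$, where $p'\le r'$. Denote the corresponding path and bid by $\gamma'$ and $b'$. We have $b'(a)\ge p'(a)\ge p(a)$, so it suffices to show that $b'(a)\ge\theta$ for every $\theta\in\Theta_a$ with $\theta>p'(a)$. Such a $\theta$ lies in $[p'(a),r'(a)]$, and $\gamma'_\theta\ge\gamma_\theta$ with equality at $a$. Lemma A.1 gives $a\in D(\gamma'_\theta)$, so $b'(a)\ge\theta$.

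3. Item $c$ costs $V$ along the whole path, and belongs to no optimal bundle.

4. The vector $\gamma_\theta-p$ equals $\theta$ on $O$ and $0$ elsewhere. By Lemma A.1, if $a\in O$ belongs to $D(\gamma_\theta)$, then $a\in D(p)=C(O)$. Thus $\Theta_a$ is empty for $a\in O\setminus C(O)$. ∎

**Proof of formula (3).** Let $\theta\in[p(a),r(a)]$. Room $a$ is demanded at $\gamma_\theta$ exactly when the following three conditions hold.

- $v(a)-\theta>0$.
- For every $c$ ranked above $a$, $\gamma_\theta(c)-\theta>v(c)-v(a)$. The right side is nonnegative, so this is equivalent to $p(c)-\theta>v(c)-v(a)$.
- For no $c$ ranked below $a$ do we have $\theta-\gamma_\theta(c)>v(a)-v(c)$. The right side is nonnegative, so the excluded inequality is equivalent to $\theta-r(c)>v(a)-v(c)$.

Each condition is an upper bound on $\theta$, and the least of these bounds is (3). ∎

## B The Eating mechanism

In the Eating mechanism [5], every room has volume $1$. During one unit of time, each agent consumes at unit rate her highest ranked room that is not used up, as long as such a room exists. Her utility $e_i$ is the sum of her values, weighted by the amounts consumed.

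**Theorem B.1.** *For the Shared-Rental problem there is an anonymous rule $y$ that is efficient, population monotone and resource monotone, and satisfies $y_i\ge e_i$ for all $i$.*

**Proof.** Given an integer $k$ and an order $\pi$ of the agents, replace every room by $k$ copies and every agent by $k$ unit-demand clones. Clones rank the copies first by room and then by index. All items have the same priority order, which lists the first clones in the order $\pi$, then the second clones in the order $\pi$, and so on.

The maximum welfare of this instance is $kW(N,M)$. The lower bound follows by repeating an optimal assignment, and the upper bound by repeating optimal prices in (2).

Let $y_i^k$ be the utility that the look-ahead rule gives to a clone of $i$, averaged over her clones and over $\pi$. The rule $y^k$ is anonymous and efficient. Deleting an agent deletes her clones, and deleting a room deletes its copies. Hence $y^k$ has both monotonicity properties.

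By Theorem 2.3, every clone gets at least her value under serial dictatorship. As $k$ grows, this process converges to Eating (compare [13]). Indeed, let each pass through $\pi$ take time $1/k$, and let each copy have volume $1/k$. The interpolated consumption curves are $1$-Lipschitz, so every subsequence has a uniformly convergent subsequence. In any such limit, no room is consumed beyond volume $1$. Moreover, if a room is not used up at time $t$, then every agent has consumed exactly $t$, none of it from a room that she ranks lower. These conditions determine the Eating process. Therefore $\liminf_k y_i^k\ge e_i$.

Fix one nonprincipal ultrafilter on the positive integers, and in every instance let $y$ be the limit of the bounded sequence $y^k$ along it. This limit preserves linear equalities and weak inequalities, so $y$ has all the stated properties. ∎

By Proposition 2.4, $y$ is also in the anticore and strongly decomposable. Theorem B.1 is an existence statement. The next two appendices concern the look-ahead rule itself.

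## C Algorithms

An approximate fixed point suffices for approximating the utilities.

**Lemma C.1.** *If $b\le b^*$ and $\|\Phi(b)-b\|_1\le\eta$, then $\|x(b)-x^L\|_1\le\eta$.*

**Proof.** Since $b\le b^*$, we have $x(b)\ge x^L$. For each item $a$, the positive parts of $b_i^\ell(a)-p_i^\ell(a)$ sum to the highest bid on $a$. Together with (5) and (6), this gives

$$\sum_i x_i(b)\le T(b)+\eta\le T(b^*)+\eta=\sum_i x_i^L+\eta.\qquad∎$$

**Theorem C.2.** *Given the priorities and value oracles, the look-ahead rule can be computed with $\ell_1$ error at most $\epsilon$, using a number of operations polynomial in $n$, $m$ and $V/\epsilon$.*

**Proof.** Let $L=\lceil2nV/\epsilon\rceil$ and $\delta=\epsilon/(2nmL)$. Start with $b=0$. For an entry $b_i^\ell(a)$, put $\theta=b_i^\ell(a)+\delta$, $p=p_i^\ell$ and $r=p_i^{\ell+1}$. Raise the entry to $\theta$ if $\theta\le p(a)$, or if $\theta\le r(a)$ and $a\in D_i(\gamma_\theta)$. Repeat until no entry can be raised.

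An entry is raised only to a value that is at most the corresponding entry of $\Phi(b)$. By monotonicity, the inequalities $b\le\Phi(b)$ and $b\le b^*$ are maintained. At termination, every entry of $\Phi(b)-b$ is at most $\delta$. Lemma C.1 and (7) give $\|x(b)-x\|_1\le\epsilon$.

There are at most $nmLV/\delta$ raises. Each test requires one demand computation. For gross substitutes this can be done by the greedy algorithm [16], with the ties resolved by a symbolic perturbation of the prices. ∎

The average in Corollary 2.5 can be estimated by sampling orders. By Hoeffding's inequality, $O((V/\epsilon)^2\log(2n/\rho))$ orders give every utility to within $\epsilon$, with probability at least $1-\rho$.

## D Continuity

**Theorem D.1.** *Consider two Shared-Rental instances with the same rankings and priorities, whose values are below $V$ and differ by at most $\delta$. Their look-ahead utilities $x$ and $\tilde x$ satisfy*

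$$\|x-\tilde x\|_1\le11\,n\sqrt{mV\delta}.$$

*The same bound holds for the rule of Corollary 2.5.*

**Proof.** We may assume $0<\delta\le V/m$, since otherwise the bound is trivial. By (3), the maps $\Phi$ and $\tilde\Phi$ of the two instances differ by at most $2\delta$ in each entry.

Let $b$ be the least fixed point of the monotone map $\min(\Phi,\tilde\Phi)$. Applying (4) to this map shows that $b$ lies below the least fixed points of both $\Phi$ and $\tilde\Phi$. Thus $b$ satisfies the hypothesis of Lemma C.1 in both instances, with $\eta=2\delta nmL$. The two utility vectors at $b$ differ by at most $\delta$ in each coordinate. Using (7) for both instances,

$$\|x-\tilde x\|_1\le4\delta nmL+n\delta+\frac{2nV}{L}.$$

Taking $L=\lceil\sqrt{V/(m\delta)}\rceil$ gives the bound. Averaging over orders preserves it. ∎

The rankings must be held fixed. Babaioff and Feige [2] give arbitrarily close instances on which RP maximizes welfare, and whose RP utilities differ by a constant. An efficient rule that dominates RP agrees with RP on those instances, and so it is discontinuous. We do not know whether the square root in Theorem D.1 can be replaced by a Lipschitz bound.

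## E Discussion of the assumptions

**Substitutes.** Without a substitutes assumption, population monotonicity is known to conflict with efficiency [4, 15]. When domination is required, two items suffice to see a conflict. Agent 1 values only the pair $\{a,c\}$, agent 2 values only $a$, and agent 3 values only $c$, each at $1$. In each of the populations $\{1,2\}$ and $\{1,3\}$, the maximum welfare is $1$ and RP gives both agents $1/2$. Population monotonicity then limits all three agents to $1/2$ each, whereas their maximum welfare is $2$.

**The reference mechanism.** Monotonicity of the reference mechanism is not enough. Suppose that three agents value a single room at $1$. The reference gives it to an agent who is alone, to agent 1 in $\{1,2\}$, to agent 2 in $\{2,3\}$, to agent 3 in $\{3,1\}$, and to nobody when all three are present. This mechanism has both monotonicity properties. An efficient rule that dominates it gives each agent $0$ in one of the pairs, so it cannot be population monotone. The mechanisms that we do cover form a natural class. For unit demand, and under mild further axioms, deferred acceptance mechanisms are exactly the deterministic strategyproof mechanisms that are population or resource monotone [6].

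**Ties.** We let each agent break ties by a fixed ranking, and one may also average over rankings. An appendix of [2] describes a variant of RP in which an indifferent agent postpones her choice. That variant coincides with ours when no agent values two rooms equally. We make no claim about it when there are ties.

**Information.** As in [2, 15], our rule needs the true valuations. Already for two students, no mechanism is welfare maximizing, budget balanced and dominant strategy truthful (see [2]).
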